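\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem-nonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\lam}{\lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ins}{\mathbin{\lrcorner}}

\begin{document}
\title[The exponential rate in Fukaya's conjecture]{The optimal exponential rate in Fukaya's conjecture on Witten's twisted $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Ma proved Fukaya's conjecture that the $A_\infty$ operations on the small eigenspaces of Witten Laplacians converge to counts of gradient flow trees, with remainder $O(\lam^{-1/2})$ for generic Morse functions. We show that the remainder is $O(\lam^Ne^{-\kappa\lam})$, where $\kappa$ is the least Agmon excess of a broken tree, and that transversality of the trees is unnecessary as long as $\kappa>0$. The exponent $\kappa$ is attained in every arity $k\ge2$ and every dimension. When $\kappa=0$ convergence can fail: there are Morse--Smale data on the flat three-torus for which the product is unbounded.
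\end{abstract}
\maketitle

\section{Introduction}

A Morse--Smale function $f$ on a closed Riemannian manifold $M$ gives two finite dimensional models of the de Rham complex. One is the Morse complex $CM^*(f)$. The other, introduced by Witten \cite{W}, is spanned by the eigenforms with small eigenvalue of the Laplacian of $d+\lam\,df\wedge$, for $\lam$ large. Integration over descending manifolds defines an isomorphism $\Phi$ from the second model to the first \cite{HS4,BZ}. We write $\phi$ for its inverse.

Both models have products. Let $f_0,\dots,f_k$ be functions whose differences $f_{ij}=f_j-f_i$ are Morse--Smale. Counting gradient flow trees gives operations $m_k^{Morse}$ on the Morse complexes \cite{FO}. Transferring the wedge product with the twisted Green operators gives operations $m_k(\lam)$ on the small eigenspaces \cite{KS}. Fukaya \cite{F05} conjectured that the first are the limits of the second. Chan, Leung and Ma \cite{CLM} proved this for generic sequences, in the form
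\begin{equation}\label{eq:CLM}
\Phi\,m_k(\lam)\big(\phi(q_{(k-1)k}),\dots,\phi(q_{01})\big)=m_k^{Morse}(q_{(k-1)k},\dots,q_{01})+O(\lam^{-1/2}),
\end{equation}
with $O(\lam^{-1})$ when $k=2$. Dang and Rivi\`ere \cite{DR} treated $k=2$ through Pollicott--Ruelle resonances, in a slightly different basis, and also indicate the rate $O(\lam^{-1})$. Ma \cite{Ma} proved convergence in an $S^1$-equivariant setting. These are the best rates known to us.

In this paper we find the optimal exponential rate. Let $\vec q$ consist of $k$ input critical points and one output, in degrees for which $m_k$ can be nonzero, and let $m_k(\lam;\vec q)$ be the corresponding coefficient on the left of \eqref{eq:CLM}. Every tree in $M$ with ends $\vec q$ has an \emph{excess}. This is its Agmon length minus the total increase of the functions along its edges, and it vanishes when all edges are upward flow lines. Let $\kappa(\vec q)$ be the least excess of a tree that is broken at a further critical point (Definition \ref{def:kappa}). Thus $\kappa(\vec q)>0$ means that there is no broken gradient tree. This holds for generic sequences. It also suffices to define the algebraic count $\#\M(\vec q)$ of gradient trees, whether or not they are transversal.

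\begin{theorem-nonum}[Main Theorem]
If $k\ge 2$ and $\kappa(\vec q)>0$, then for some $N$
\[
m_k(\lam;\vec q)=\#\M(\vec q)+O\big(\lam^Ne^{-\kappa(\vec q)\lam}\big).
\]
\end{theorem-nonum}

For generic sequences we also obtain an exact statement: the two $A_\infty$ structures are isomorphic, through an isomorphism exponentially close to the identity (Corollary \ref{cor:iso}). The exponent cannot be increased, and the hypothesis cannot be dropped.

\begin{theorem-nonum}[Sharpness]
For every $k\ge2$ and every dimension there are examples in which the remainder is asymptotic to a nonzero multiple of $\lam^{-1/2}e^{-\kappa(\vec q)\lam}$. There are functions $f_0,f_1,f_2$ on the flat three-torus, with Morse--Smale differences, for which a coefficient $m_2(\lam;\vec q)$ is unbounded as $\lam\to\infty$.
\end{theorem-nonum}

We keep the first step of \cite{CLM}, which localizes each tree integral by Agmon estimates, but we use neither their WKB expansions nor \eqref{eq:CLM}. Near a gradient tree the forms involved are closed up to exponentially small errors, so Stokes' theorem evaluates the localized integral. This is the mechanism behind the smeared delta forms of \cite[\S6.5]{KS} and \cite{CLMY}. Stokes' theorem also replaces WKB computations in the study of small eigenvalues in \cite{LNV}.

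That argument identifies the limit but not the rate. For the rate we differentiate in $\lam$. The family $m_k(\lam)$ is a pseudo-isotopy in the sense of Fukaya \cite{F10}, so its derivative is a sum of compositions of two tree operations. Each composition is an integral over broken trees. An Agmon estimate with only polynomial loss bounds it by $\lam^Ne^{-\kappa\lam}$.

We fix notation in \S\ref{sec:setting}. The Main Theorem is proved in \S\ref{sec:proof}, assuming an estimate for the Green operator that is established in \S\ref{sec:green}. The examples are in \S\ref{sec:sharp}.

\section{Setting}\label{sec:setting}

\subsection{Morse category}
Throughout, $M$ is closed, connected, oriented and of dimension $n$. Let $f$ be a Morse function and $\tau_t$ the flow of $\nabla f$. For a critical point $q$ of index $|q|$, let $V_q^+$ and $V_q^-$ be the sets of points that tend to $q$ as $t\to-\infty$ and as $t\to+\infty$. They are embedded submanifolds, of codimension $|q|$ and of dimension $|q|$ respectively. We orient $V_q^-$, which co-orients $V_q^+$. The function is Morse--Smale if all $V_q^+$ and $V_p^-$ meet transversally. Then $CM^*(f)$ has the critical points as a basis, and its differential $m_1$ counts upward flow lines.

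\subsubsection{Gradient trees}
Fix $\vec f=(f_0,\dots,f_k)$ with $f_{ij}$ Morse--Smale for all $i<j$. A \emph{$k$-tree} $T$ is a planar trivalent tree with $k$ incoming leaves, labelled $i(i+1)$, and one outgoing edge, labelled $0k$, which starts at the root vertex $v_r$. At each vertex, edges $jl$ and $ij$ merge into an edge $il$. An edge $e$ labelled $ij$ carries the function $f_e=f_{ij}$, with flow $\tau^e$. For critical points $\vec q=(q_{01},\dots,q_{(k-1)k};q_{0k})$ of the corresponding functions put
\[
\dim\vec q=|q_{0k}|-\sum_i|q_{i(i+1)}|+k-2 .
\]
A \emph{gradient tree} of type $T$ with ends $\vec q$ consists of points $x_v$ and lengths $l_e\ge0$ such that
\begin{equation}\label{eq:tree}
x_v\in V^+_{q_{i(i+1)}},\qquad x_w=\tau^e_{l_e}(x_v),\qquad x_{v_r}\in V^-_{q_{0k}}.
\end{equation}
The first condition is imposed when the leaf $i(i+1)$ ends at $v$, and the second for each internal edge $e$ from $v$ to $w$.

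We call $\vec q$ \emph{transversal} if, for every $T$, the conditions \eqref{eq:tree} are transversal, also when any set of the lengths is frozen at zero. We call $\vec f$ \emph{generic} if all ends of all its subsequences are transversal. This is the hypothesis of \cite{CLM}, understood as usual to cover subsequences and collapsed edges. Generic sequences are dense \cite{FO}.

Let $\vec q$ be transversal of dimension zero, and let $\Gamma$ be a gradient tree. Then all $l_e>0$ and the linearization of \eqref{eq:tree} is bijective. As in \cite{CLM}, we attach co-oriented germs of submanifolds to $\Gamma$, writing $\nu$ for co-orientations.
\begin{itemize}
\item A leaf carries $V^+_{q_{i(i+1)}}$.
\item A vertex $v$ with incoming edges $jl$ and $ij$ carries $V_v=V_{jl}\cap V_{ij}$, co-oriented by $\nu_{jl}\wedge\nu_{ij}$.
\item An internal edge $e$ from $v$ to $w$ carries the germ at $x_w$ of the flow-out of $V_v$, co-oriented by transporting $\nabla f_e\ins\nu_v$.
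\end{itemize}
Surjectivity of the linearization, applied to subtrees, shows that these intersections are transversal. Injectivity shows that $\nabla f_e$ is not tangent to $V_v$. Finally $V_{v_r}$ meets $V^-_{q_{0k}}$ transversally in a point. The sign of $\Gamma$ is the sign of this intersection times the Koszul sign $\epsilon_T$ of \eqref{eq:mk} below.

\subsubsection{Broken trees}
Let $\rho$ be the Agmon distance of $f$, in which a path has length $\int|df|\,ds$. Put
\[
b(y,x)=\rho(y,x)+f(y)-f(x).
\]
The function $b$ is Lipschitz, satisfies the triangle inequality, and obeys $b(y,x)\ge2\max\{0,f(y)-f(x)\}$. We write $y\preceq x$ if $b(y,x)=0$. This is a closed partial order. By \cite[Lemma A2.2]{HS4}, $y\preceq x$ if and only if a generalized flow line, that is, a finite concatenation of upward flow segments joined at critical points, leads from $y$ to $x$.

\begin{definition}\label{def:kappa}
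Let $k\ge2$. Given a $k$-tree $T$ and positions $\vec x=(x_v)$ of its vertices, let $s_e$ and $t_e$ be the initial and final points of the edge $e$, the outer ends being placed at $\vec q$. The \emph{excess} is
\[
E_T(\vec x)=\sum_e b_e(s_e,t_e),\qquad\text{and}\qquad E(\vec q)=\min_{T,\vec x}E_T(\vec x),
\]
where $b_e$ is formed with $f_e$. A \emph{break} is an edge $e$ together with a critical point $r$ of $f_e$, where $r$ must differ from the prescribed end of $e$ if $e$ is external. The excess of the broken tree is obtained from $E_T(\vec x)$ by replacing $b_e(s_e,t_e)$ with $b_e(s_e,r)+b_e(r,t_e)$. We let $\kappa(\vec q)$ be its minimum over all $T$, $\vec x$ and breaks.
\end{definition}

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item If $\vec f$ is generic, then $\kappa(\vec q)>0$ when $\dim\vec q=0$, and $E(\vec q)>0$ when $\dim\vec q<0$.
\item If $\vec q$ is transversal, $\dim\vec q=0$ and $\kappa(\vec q)>0$, then the zeros of $E_T$ are the gradient trees of type $T$, and they are finite in number.
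\end{enumerate}
\end{lemma}

\begin{proof}
At a zero of $E_T$ every edge is a generalized flow line. Cut the edges at the critical points they meet, other than their prescribed ends. Each piece is a gradient tree of a subsequence or a nonconstant flow line between critical points. For generic $\vec f$ each piece therefore has dimension $\ge0$. These dimensions add up to $\dim\vec q$ minus the number of cuts, which proves (1).

In (2) there are no cuts. The lengths $l_e$ are bounded, since a long flow segment comes close to a critical point and a limit of such trees would be broken. So the set of gradient trees is compact, and it is discrete by transversality.
\end{proof}

In case (2) we let $\#\M(\vec q)$ be the signed count of gradient trees of all types. It is the coefficient of $m_k^{Morse}$.

If only $\dim\vec q=0$ and $\kappa(\vec q)>0$ are assumed, we first perturb by diffeomorphisms, as is done in \cite{AL}. Choose vector fields $X_1,\dots,X_k$. On the leaf $(i-1)i$, push forward both the function and the metric by the time-one flow of $X_i$. We call this a \emph{displacement}. Take the $X_i$ from a finite dimensional space of vector fields spanning every tangent space. By Sard's theorem almost every small displacement is transversal, and by continuity it still has $\kappa>0$. We define $\#\M(\vec q)$ as the count after such a displacement. The proof in \S\ref{sec:end} shows that the choice does not matter.

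\subsection{Witten's twisted de Rham category}
As in \cite{Ma}, we multiply forms in the complex $ij$ by $e^{\lam f_{ij}}$. This preserves wedge products and turns the Witten differential into $d$. For $f=f_{ij}$, the codifferential and the Laplacian become
\[
\delta=d^*+2\lam\,\nabla f\ins,\qquad L=d\delta+\delta d=\Delta+2\lam\mathcal L_{\nabla f}.
\]
Here $\delta$ is the adjoint of $d$ for the measure $e^{-2\lam f}\mathrm{vol}$. We use two known facts, which also underlie the formulation of \eqref{eq:CLM}.

\begin{itemize}
\item[(F1)] There is $c_0>0$ such that, for large $\lam$, the spectrum of $L$ lies in $[0,1)\cup[2c_0\lam,\infty)$. In each degree, the number of eigenvalues in $[0,1)$ is the number of critical points of that index \cite{W,HS4}.
\item[(F2)] If $f$ is Morse--Smale, the manifolds $V_p^-$ have finite volume, and $\Phi(\alpha)=\sum_p(\int_{V_p^-}\alpha)\,p$ satisfies $\Phi d=m_1\Phi$. See Laudenbach's appendix to \cite{BZ} and \cite{HL} for metrics that are flat in Morse charts, and \cite{Min} in general.
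\end{itemize}

Let $P$ be the spectral projection for $[0,1)$. Let $G$ be $L^{-1}$ on $\ker P$ and zero on $\operatorname{im}P$. Put $H=\delta G$ and $\Pi=\Phi P$. For large $\lam$ the restriction of $\Phi$ to $\operatorname{im}P$ is invertible (Lemma \ref{lem:basis} reproves this), with inverse $\phi$. Then $\phi$ and $\Pi$ are chain maps, and
\begin{equation}\label{eq:contraction}
\Pi\phi=1,\qquad 1-\phi\Pi=dH+Hd,\qquad H\phi=0,\quad\Pi H=0,\quad H^2=0 .
\end{equation}
Given a $k$-tree $T$, define $m_k^T(\lam)$ by placing $\phi$ on the leaves, $\wedge$ at the vertices, $H$ on the internal edges and $\Pi$ on the outgoing edge. The homotopy transfer theorem \cite{KS,Mar} states that $m_1$ and
\begin{equation}\label{eq:mk}
m_k(\lam)=\sum_T\epsilon_T\,m_k^T(\lam)
\end{equation}
satisfy the $A_\infty$ relations. The signs $\epsilon_T$ depend only on $T$ and the degrees, and are left implicit in \cite{CLM}. We regard $m_k(\lam)$ as an operation on the Morse complexes, so it is the left side of \eqref{eq:CLM}. Its coefficient $m_k(\lam;\vec q)$ vanishes unless $\dim\vec q=0$.

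\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\ge2$ and let all $f_{ij}$ be Morse--Smale. If $\dim\vec q=0$ and $\kappa(\vec q)>0$, there are $C$, $N$ and $\lam_0$ such that
\[
\big|m_k(\lam;\vec q)-\#\M(\vec q)\big|\le C\lam^Ne^{-\kappa(\vec q)\lam}\qquad(\lam\ge\lam_0).
\]
\end{theorem}

\begin{cor}\label{cor:iso}
If $\vec f$ is generic, Theorem \ref{thm:main} applies to every coefficient of dimension zero. Moreover, for large $\lam$ there is an $A_\infty$ isomorphism $F(\lam)=\mathrm{id}+O(e^{-c\lam})$, $c>0$, from $\{m_l^{Morse}\}$ to $\{m_l(\lam)\}$ on $\bigoplus_{i<j}CM^*(f_{ij})$.
\end{cor}

\section{Proof of Main Theorem}\label{sec:proof}

Nothing in this section uses the identity $f_{ij}+f_{jl}=f_{il}$, and each pair $ij$ may have its own metric. The results therefore apply to displaced data as well.

\subsection{Results for a single Morse function}
Let $f$ be one of the $f_{ij}$, and let a dot denote $\partial_\lam$. For $\beta:M\to[0,\infty]$ put
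\[
\beta^\sharp(x)=\inf_y\big(\beta(y)+b(y,x)\big).
\]
Then $\beta^\sharp\le\beta$, $\beta^{\sharp\sharp}=\beta^\sharp$ and $b(q,\cdot)^\sharp=b(q,\cdot)$. For a family of forms we write $\alpha=O_*(\beta)$ if for each $j$ there are $C_j,N_j$ with
\[
|\nabla^j\alpha|\le C_j\lam^{N_j}e^{-\lam\beta}\quad\text{on }M
\]
for large $\lam$. We use the same notation for numbers when $\beta$ is constant. Differentiation preserves $O_*(\beta)$, and wedge products add the exponents. The analytic input is the following result, proved in \S\ref{sec:green}.

\begin{prop}\label{prop:agmon}
Each of $P,G,H,\dot P,\dot H$ maps $O_*(\beta)$ into $O_*(\beta^\sharp)$. The constants for the output depend only on $f$, the metric and the constants for the input.
\end{prop}

On $V_p^-$ we have $b(\cdot,p)=0$ and hence $\beta\ge\beta^\sharp(p)$. So (F2) gives
\begin{equation}\label{eq:Phi}
\alpha=O_*(\beta)\quad\Longrightarrow\quad\Phi(\alpha)_p,\ \Pi(\alpha)_p=O_*(\beta^\sharp(p)).
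\end{equation}

A family is \emph{tempered} if it is $O_*(0)$. It is \emph{negligible} on a set if, for some $c>0$, all its derivatives are $O(e^{-c\lam})$ there. We write $\approx$ for equality up to negligible terms. A tempered family is \emph{concentrated} on a compact set $K$ if it is negligible on every compact set disjoint from $K$. Put
\[
K^\uparrow=\{x: y\preceq x\text{ for some }y\in K\}.
\]

\begin{lemma}\label{lem:prop}
If $\alpha$ is concentrated on $K$, then $P\alpha$, $G\alpha$ and $H\alpha$ are concentrated on $K^\uparrow$, and $\Phi(\alpha)_p\approx0$ unless $p\in K^\uparrow$.
\end{lemma}

\begin{proof}
Let $Z$ be compact and disjoint from $K^\uparrow$. Then $b\ge c>0$ on $K'\times Z$ for some neighborhood $K'$ of $K$. After decreasing $c$, we have $\alpha=O_*(\beta)$ with $\beta=0$ on $K'$ and $\beta=c$ elsewhere. Since $\beta^\sharp\ge c$ on $Z$, Proposition \ref{prop:agmon} and \eqref{eq:Phi} apply.
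\end{proof}

\begin{lemma}\label{lem:root}
Let $\alpha$ be a family of $|p|$-forms concentrated on $K$. Suppose that $K\cap\{y:y\preceq p\}$ is a single point $x\in V_p^-$, and that $d\alpha$ is negligible near $x$. Then $\Pi(\alpha)_p\approx\int_D\alpha$ for any small disc $D\subset V_p^-$ around $x$.
\end{lemma}

\begin{proof}
From $P=1-dH-Hd$ we get
\begin{equation}\label{eq:Pi}
\Pi=\Phi-m_1\Phi H-\Phi Hd .
\end{equation}
The first term gives $\int_D\alpha$ up to a negligible error, because the closure of $V_p^-\setminus D$ misses $K$. The third is negligible by Lemma \ref{lem:prop}, because $d\alpha$ is concentrated on a compact subset of $K\setminus\{x\}$.

The second term involves only $\Phi(H\alpha)_r$ with $r\preceq p$ and $r\ne p$. If such an $r$ were in $K^\uparrow$, then $x\preceq r$. But the first critical point on a generalized flow line from $x$ is $p$, so $p\preceq r$, which is impossible. Thus the second term is negligible too.
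\end{proof}

\begin{lemma}\label{lem:basis}
For large $\lam$, the map $\Phi$ is an isomorphism on $\operatorname{im}P$. Both $\phi(q)$ and $\dot\phi(q)$ are $O_*(b(q,\cdot))$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,w)$ at $q$ in which $V_q^+=\{u=0\}$ and $V_q^-=\{w=0\}$. Put
\[
\theta_q=\chi(w)\,\lam^{|q|}\vartheta(\lam u)\,du,
\]
where $\vartheta$ is a bump function of integral one and $\chi$ is a cutoff equal to $1$ near $0$. On the support of $\theta_q$ we have $b(q,\cdot)=O(\lam^{-1})$, so $\theta_q=O_*(b(q,\cdot))$.

Consider the matrix $A_{qp}=\Pi(\theta_q)_p$, for $|p|=|q|$. It satisfies $A_{qp}=O_*(b(q,p))$. The Morse--Smale condition gives $b(q,p)>0$ for $p\neq q$, and Lemma \ref{lem:root} gives $A_{qq}\approx1$. Hence $A\approx I$, and the dimension count in (F1) proves the first claim.

By the Cayley--Hamilton theorem, $A^{-1}$ is a polynomial in $A$ with bounded coefficients. The triangle inequality for $b$ then gives $(A^{-1})_{qp}=O_*(b(q,p))$, and
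\[
\phi(q)=\sum_p(A^{-1})_{qp}P\theta_p=O_*(b(q,\cdot)).
\]
Finally, differentiating $P\phi=\phi$ and $\Phi\phi=1$ gives $\dot\phi=\dot P\phi-\phi\Phi\dot P\phi$, which satisfies the same bound.
\end{proof}

\subsection{A priori estimate for $m_k$}
For smooth functions $\chi_v$, let $m_k^T[\vec\chi](\vec q)$ be the coefficient obtained by inserting the factor $\chi_v$ at each vertex $v$. It is linear in each $\chi_v$.

\begin{lemma}\label{lem:apriori}
We have $m_k^T[\vec\chi](\vec q)=O_*(\min E_T)$, the minimum being taken over $\prod_v\supp\chi_v$. The same holds if one of the operators $\phi$, $H$, $\Pi$ is replaced by $H\dot\phi$, $H\dot H$, $\Pi\dot H$ respectively.
\end{lemma}

\begin{proof}
Follow the exponent from the leaves to the root. On a leaf it is $b(q,\cdot)$, by Lemma \ref{lem:basis}. At a vertex two exponents are added, and the sum is replaced by $\infty$ outside $\supp\chi_v$. An internal edge applies $\sharp$. The outgoing edge applies $\sharp$ and evaluates at $q_{0k}$, by \eqref{eq:Phi}. The result is the stated minimum.
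\end{proof}

\subsection{The limit in the transversal case}

\begin{definition}
Let $V$ be a co-oriented submanifold of codimension $r$ through $x$. A tempered family of $r$-forms $\alpha$ is \emph{Thom along $V$ at $x$} if $x$ has a neighborhood $W$ such that:
\begin{enumerate}
\item $d\alpha$ is negligible on $W$, and $\alpha$ is negligible on compact subsets of $W\setminus V$;
\item $\int_D\alpha\approx1$ for a small positively oriented $r$-disc $D$ transversal to $V$ at $x$.
\end{enumerate}
\end{definition}

By Stokes' theorem, (1) implies that the period in (2) is independent of $D$, and locally independent of $x\in V$, up to negligible terms.

\begin{lemma}\label{lem:thom}
\begin{enumerate}
\item[(a)] The family $\phi(q)$ is Thom along $V_q^+$ at each point of $V_q^+$.
\item[(b)] If $\alpha'$, $\alpha''$ are Thom at $x$ along transversal submanifolds $V'$, $V''$, then $\alpha'\wedge\alpha''$ is Thom along $V'\cap V''$ at $x$.
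\item[(c)] Let $\alpha$ be Thom along $V$ at $x$, let $\nabla f(x)\notin T_xV$, and let $l>0$. If $\chi=1$ near $x$ and $\supp\chi$ is small enough, then $H(\chi\alpha)$ is Thom at $\tau_l(x)$ along the flow-out of $V$.
\end{enumerate}
The co-orientations are those of \S\ref{sec:setting}.
\end{lemma}

\begin{proof}
(a) Let $x\in V_q^+$. Any critical point $r\preceq x$ satisfies $r\preceq q$. So a neighborhood of $x$ misses $\{r\}^\uparrow$ for all critical points $r\succ q$, and in it
\begin{equation}\label{eq:local}
\{q\}^\uparrow=V_q^+ .
\end{equation}
Condition (1) now follows from Lemma \ref{lem:basis} and $d\phi(q)=\phi(m_1q)$. At $x=q$, condition (2) follows from $\int_{V_q^-}\phi(q)=1$, because $b(q,y)\ge2(f(q)-f(y))$. It holds at all points since $V_q^+$ is connected.

(b) Condition (1) is clear. For (2), take a transversal $D'\times D''$ in which $V'=0\times D''$ and $V''=D'\times0$. For $0\le s\le1$ define maps into $W\times W$ by
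\[
F_s(x',x'')=\big((x',sx''),(sx',x'')\big).
\]
On the boundary of $D'\times D''$ they avoid $V'\times V''$. Apply Stokes' theorem to the exterior product of $\alpha'$ and $\alpha''$ on $W\times W$, and compare $s=1$ with $s=0$. This gives
\[
\int_{D'\times D''}\alpha'\wedge\alpha''\approx\int_{D'}\alpha'\int_{D''}\alpha''\approx1 .
\]

(c) Choose a flow box
\[
B=\{(t,u,w):-a\le t\le l+2a,\ |u|,|w|\le a'\}
\]
in which $x=0$, $\nabla f=\partial_t$, and $V=\{t=0,u=0\}$ is co-oriented by $dt\wedge du$. Let $B'=B\cap\{t\le l+a\}$. Take $a'$ so small that $f$ is larger on the face $t=l+2a$ than anywhere on $B'$. Let $\chi$ be supported in $W$ and in the interior of $B\cap\{t\le l\}$.

The family $\chi\alpha$ is concentrated on $K=V\cap\supp\chi$. A generalized flow line from $K$ runs straight through $B$ and never returns to $B'$. Lemmas \ref{lem:prop} and \ref{lem:basis} therefore give the following on $B'$.
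\begin{itemize}
\item The form $\zeta=H(\chi\alpha)$ is negligible away from $\{t\ge0,\ u=0\}$.
\item The form $P(\chi\alpha)=\sum_r\Pi(\chi\alpha)_r\,\phi(r)$ is negligible, since every critical point $r\in K^\uparrow$ has $f(r)>\max_{B'}f$.
\item The form $Hd(\chi\alpha)$ is negligible near $\{w=0\}$, since $d(\chi\alpha)$ is concentrated on $V\cap\supp d\chi$, which misses $x$.
\end{itemize}
Hence $d\zeta\approx\chi\alpha$ near $B'\cap\{w=0\}$, and condition (1) holds at $\tau_l(x)$. On the boundary of the cylinder $Z=B\cap\{t\le l,\ w=0\}$, the form $\zeta$ is negligible except on the face $D=Z\cap\{t=l\}$. So $\int_D\zeta\approx\int_Z\chi\alpha\approx1$.
\end{proof}

\begin{prop}\label{prop:limit}
If $\vec q$ is transversal, $\dim\vec q=0$ and $\kappa(\vec q)>0$, then $m_k(\lam;\vec q)\approx\#\M(\vec q)$.
\end{prop}

\begin{proof}
Fix $T$ and a gradient tree $\Gamma$ of type $T$. Going from the leaves to the root, choose cutoffs $\chi_{\Gamma,v}$ equal to $1$ near $x_v$, with supports small enough for Lemma \ref{lem:thom}. Inductively, the wedge product formed at $v$ is Thom along $V_v$ at $x_v$.

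By \eqref{eq:local} applied to $-f_{0k}$, the set $\{y:y\preceq q_{0k}\}$ coincides with $V^-_{q_{0k}}$ near $x_{v_r}$. So Lemma \ref{lem:root} applies at the root when the last cutoff has small support. It shows that $\epsilon_Tm_k^T[\vec\chi_\Gamma](\vec q)$ equals the sign of $\Gamma$ up to a negligible error.

By Lemma \ref{lem:generic} we may also arrange that $\prod_v\supp\chi_{\Gamma,v}$ contains no other zero of $E_T$. Then $1-\sum_\Gamma\prod_v\chi_{\Gamma,v}(x_v)$ vanishes near all zeros of $E_T$. Using a fine partition of unity in each variable, write it as a finite sum of product functions whose supports avoid these zeros. Their contributions are negligible by Lemma \ref{lem:apriori}.
\end{proof}

\subsection{Variation of $m_k$}
Suppose that $(\phi,\Pi,H)$ depends smoothly on a parameter $t$ in an interval $J$ and satisfies \eqref{eq:contraction}, with $d$ and $m_1$ fixed. In this subsection a dot denotes $\partial_t$. The following is the standard construction of a pseudo-isotopy; compare \cite{F10}.

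\begin{lemma}\label{lem:isotopy}
There are operations $n_l$ of degree $1-l$ such that
\begin{equation}\label{eq:isotopy}
\dot m_k=\sum_{k_1+k_2=k+1}\sum\ \pm\, m_{k_1}(\dots,n_{k_2}(\dots),\dots)\pm n_{k_1}(\dots,m_{k_2}(\dots),\dots),
\end{equation}
the inner sum being over the places of insertion. Here $n_1=\Pi\dot\phi$. For $l\ge2$, $n_l$ is a signed sum of tree operations in which exactly one of the operators $\phi$, $H$, $\Pi$ is replaced by $H\dot\phi$, $H\dot H$, $\Pi\dot H$ respectively.
\end{lemma}

\begin{proof}
Consider the differential graded algebra $\bigoplus_{i<j}\Omega^*(J\times M)$, in which composable summands are multiplied by the wedge product and other products are zero. Its differential is $d+D$, where $D=dt\,\partial_t$. Since $DHD=0$, the perturbation lemma \cite{Cr} terminates after one step. It gives a contraction onto $\Omega^*(J)\otimes\bigoplus_{i<j}CM^*(f_{ij})$ with
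\begin{align*}
\tilde\phi&=\phi-HD\phi=\phi+dt\,H\dot\phi, &\tilde\Pi&=\Pi-\Pi DH=\Pi-dt\,\Pi\dot H,\\
\tilde H&=H-HDH=H+dt\,H\dot H, &\tilde m_1&=m_1+\Pi D\phi=m_1+D+dt\,n_1 .
\end{align*}
The second expression in each case follows from \eqref{eq:contraction}. The maps $\tilde\phi,\tilde\Pi,\tilde H$ are linear over $\Omega^*(J)$. Homotopy transfer therefore gives operations $\tilde m_l=m_l+dt\,n_l$ for $l\ge2$, with $n_l$ as described. Evaluate their $A_\infty$ relation on constant inputs. The coefficient of $dt$ is \eqref{eq:isotopy}.
\end{proof}

We apply this to two families.

\emph{Family I: $t=\lam$.} Here $\Phi\dot\phi=0$ and $d\dot\phi=\dot\phi\, m_1$. So \eqref{eq:Pi} gives
\begin{equation}\label{eq:n1}
n_1=m_1h+hm_1,
\end{equation}
with $h=-\Phi H\dot\phi$.

\emph{Family II: displacement by the time-$t$ flows of the $X_i$, for $0\le t\le1$ and fixed $\lam$.} On the summand $(i-1)i$ the contraction is conjugated by the flow of $X=X_i$. Thus $\dot\phi=-\mathcal L_X\phi$ and $\dot H=[H,\mathcal L_X]$. Cartan's formula gives \eqref{eq:n1} with $h=-\Pi(X\ins\phi)$. On the other summands nothing varies. The estimates of Proposition \ref{prop:agmon} and Lemmas \ref{lem:basis} and \ref{lem:apriori} hold for these $t$-derivatives too, with the displaced functions $b$. They are uniform in $t$, being transported by a compact family of diffeomorphisms.

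In both families $h$ has degree $-1$, and its coefficient from $q$ to $r$ is $O_*(b(q,r))$.

\begin{prop}\label{prop:derivative}
In both families, $\dot m_k(\vec q)=O_*(\kappa(\vec q))$. In Family II, $\kappa$ refers to the data at time $t$ and the estimate is uniform in $t$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:apriori}, for $l\ge2$ the coefficients of $m_l$ and $n_l$ with ends $\vec q\,'$ are $O_*(E(\vec q\,'))$. Consider a term of \eqref{eq:isotopy} with $k_1,k_2\ge2$. Its coefficient is a sum, over intermediate critical points $r$, of products of two such coefficients. Grafting the two trees at $r$ gives a $k$-tree broken at $r$ on an internal edge. So the two exponents add up to at least $\kappa(\vec q)$.

In the remaining terms, \eqref{eq:n1} shows that an operation of arity $k$ is composed, at one of its ends, with one or two of the maps $m_1$ and $h$. Each of these maps changes the index, and its coefficient from $q$ to $r$ is $O_*(b(q,r))$. So the corresponding external edge passes through a critical point $r$ whose index differs by one from that of its prescribed end. This is a break, and the triangle inequality for $b$ again bounds the total exponent from below by $\kappa(\vec q)$.
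\end{proof}

\subsection{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a transversal displacement so small that $\kappa$ stays above $\kappa(\vec q)/2$ throughout Family II. If $\vec q$ is already transversal, the trivial displacement is allowed. Proposition \ref{prop:derivative} shows that the displacement changes $m_k(\lam;\vec q)$ by a negligible amount. Proposition \ref{prop:limit} then shows that $m_k(\lam;\vec q)$ converges to the displaced count. In particular this count does not depend on the displacement.

Now use Family I for the original data:
\[
\big|m_k(\lam;\vec q)-\#\M(\vec q)\big|\le\int_\lam^\infty Ct^Ne^{-\kappa(\vec q)t}\,dt\le C'\lam^Ne^{-\kappa(\vec q)\lam}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
The first claim is Lemma \ref{lem:generic}. For $l\ge2$ the coefficients of $n_l$ in Family I have ends of dimension $-1$, so they are negligible by the same lemma. The map $h$ is negligible because it lowers the index, and hence so is $n_1$.

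The tensor coalgebra spanned by composable sequences is finite dimensional. On it, \eqref{eq:isotopy} reads $\dot{\mathbf m}=\mathbf m\mathbf n-\mathbf n\mathbf m$, where $\mathbf n$ is a negligible coderivation of degree zero. Solve $\dot F=-\mathbf nF$ with $F(\infty)=\mathrm{id}$. Then $F$ is a coalgebra automorphism, $F\approx\mathrm{id}$, and $F^{-1}\mathbf mF$ is constant. By Theorem \ref{thm:main}, this constant is $\mathbf m^{Morse}$.
\end{proof}

\section{Agmon estimate for the Green operator}\label{sec:green}

The resolvent estimates used in \cite{CLM} lose a factor $e^{\epsilon\lam}$. We reduce this loss to a power of $\lam$ by a logarithmic correction of the weight, a device that goes back to \cite{HS1}. Put $\mu=|df|$. We work with the operator
\[
\Delta_f=e^{-\lam f}Le^{\lam f}=\nabla^*\nabla+\lam^2\mu^2+\lam B_1+B_0,
\]
which is self-adjoint for the Riemannian measure. Here $B_0,B_1$ are fixed symmetric endomorphisms. Call $\psi$ \emph{admissible} if $|\psi(x)-\psi(y)|\le\rho(x,y)$ for all $x,y$. All constants below are independent of $\psi$.

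\subsection{The weight}

\begin{lemma}\label{lem:weight}
Fix $\Lambda\ge1$ and put $w=\max\{\mu^2-\Lambda/\lam,0\}^{1/2}$. For large $\lam$ and every admissible $\psi$, there is a Lipschitz function $\psi'$ with $|d\psi'|\le w$ almost everywhere and
\[
\psi-C_\Lambda\lam^{-1}\log\lam\le\psi'\le\psi .
\]
\end{lemma}

\begin{proof}
Let $\rho'$ be the pseudo-distance defined by the length $\int w\,ds$, and put $\psi'(x)=\min_y(\psi(y)+\rho'(y,x))$. It suffices to prove that $\rho\le\rho'+C_\Lambda\lam^{-1}\log\lam$.

Since $f$ is Morse, $\mu$ is comparable to $\dist(\cdot,\Crit f)$. So a Riemannian ball of radius $s$ about a critical point has $\rho$-diameter at most $Cs^2$. Choose $s_0=A\lam^{-1/2}$, with $A\ge1$ so large that $\mu^2\ge2\Lambda/\lam$ outside the balls of radius $s_0$. In that region
\[
\mu\le w\big(1+\Lambda/(\lam\mu^2)\big).
\]

Let $\gamma$ be a path that minimizes $w$-length between two given points up to an error $1/\lam$. For $s\ge s_0$, its portion between the first and last visits to a ball of radius $s$ about a critical point has $w$-length at most $Cs^2$. Otherwise it could be shortened through the center. Hence in the shell $s\le\dist(\cdot,\Crit f)\le2s$, the $\mu$-length of $\gamma$ exceeds its $w$-length by at most
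\[
Cs^2\cdot\Lambda/(\lam s^2)=C\Lambda/\lam .
\]
The complement of the balls of radius $s_0$ is covered by $O(\log\lam)$ such shells. Finally, for each ball of radius $s_0$ in turn, replace the portion of $\gamma$ between its first and last visits by a path through the center. Each replacement has $\mu$-length $O(s_0^2)=O(1/\lam)$.
\end{proof}

\subsection{The resolvent}

\begin{lemma}\label{lem:resolvent}
There is $N$ such that, for large $\lam$, $|z|=c_0\lam$, admissible $\psi$ and smooth $u$,
\[
\|e^{\lam\psi}u\|_{L^2}\le\lam^N\|e^{\lam\psi}(\Delta_f-z)u\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Take $\psi'$ from Lemma \ref{lem:weight}, with $\Lambda$ to be chosen. Put $\hat u=e^{\lam\psi'}u$ and $\hat v=e^{\lam\psi'}(\Delta_f-z)u$. Integration by parts gives Agmon's identity
\[
\operatorname{Re}\langle\hat v,\hat u\rangle=\|\nabla\hat u\|^2+\big\langle\big(\lam^2(\mu^2-|d\psi'|^2)+\lam B_1+B_0-\operatorname{Re}z\big)\hat u,\hat u\big\rangle .
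\]
Here $\lam^2(\mu^2-|d\psi'|^2)\ge\min\{\lam^2\mu^2,\Lambda\lam\}$, and $|\lam B_1+B_0-\operatorname{Re}z|\le C_1\lam$.

Let $\chi=\chi_0(\lam\mu^2/\Lambda)$, where $\chi_0=1$ on $[0,\frac14]$ and $\chi_0=0$ on $[\frac12,\infty)$. If $\Lambda\ge4(C_1+1)$, the identity implies
\begin{equation}\label{eq:energy}
Q:=\|\nabla\hat u\|^2+\lam\|\hat u\|^2\le\|\hat v\|\,\|\hat u\|+(C_1+1)\lam\|\chi\hat u\|^2 .
\end{equation}
Near $\supp\chi$ we have $w=0$, so $\psi'$ is locally constant there. Therefore
\[
(\Delta_f-z)(\chi\hat u)=\chi\hat v+[\nabla^*\nabla,\chi]\hat u .
\]
Moreover $|\nabla\chi|^2+|\nabla^2\chi|\le C\lam/\Lambda$, with $C$ independent of $\Lambda$. By (F1), $z$ has distance at least $c_0\lam/2$ from the spectrum. It follows that
\[
\lam\|\chi\hat u\|^2\le C\lam^{-1}\|\hat v\|^2+C\Lambda^{-1}Q .
\]
Fix $\Lambda$ so large that the last term can be absorbed in \eqref{eq:energy}. We obtain $\|\hat u\|\le C\lam^{-1}\|\hat v\|$. Passing from $\psi'$ to $\psi$ costs a factor $\lam^{C_\Lambda}$.
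\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agmon}]
We may assume that $\beta$ is not identically infinite. The function
\[
\psi(x)=\beta^\sharp(x)+f(x)=\inf_y\big(\beta(y)+f(y)+\rho(y,x)\big)
\]
is admissible. On a ball of radius $2/\lam$, the weight $e^{\lam\psi}$ varies by a bounded factor. After rescaling the ball to unit size, $\lam^{-2}(\Delta_f-z)$ is uniformly elliptic, with coefficients bounded in every $C^j$. Interior regularity, Sobolev embedding and Lemma \ref{lem:resolvent} give
\[
\sup e^{\lam\psi}|\nabla^ju|\le C_j\lam^{N_j}\max_{i\le j+n}\ \sup e^{\lam\psi}|\nabla^i(\Delta_f-z)u| .
\]
Conjugating by $e^{\lam f}$, we see that $R(z)=(z-L)^{-1}$ preserves $O_*(\beta^\sharp)$, uniformly for $|z|=c_0\lam$. This class contains $O_*(\beta)$. The proposition now follows from
\[
P=\frac1{2\pi i}\oint R(z)\,dz,\qquad G=-\frac1{2\pi i}\oint R(z)\,\frac{dz}z,\qquad H=\delta G,
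\]
and from $\dot R=2R\,\mathcal L_{\nabla f}R$. When differentiating in $\lam$ we keep the contour locally fixed.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The exponent is attained}

\begin{theorem}\label{thm:sharp}
For all $n\ge1$ and $k\ge2$ there are $\vec f$ and $\vec q$ on the flat torus $T^n$ that satisfy the hypotheses of Theorem \ref{thm:main}, and for which
\[
m_k(\lam;\vec q)-\#\M(\vec q)=(C+o(1))\,\lam^{-1/2}e^{-\kappa(\vec q)\lam},\qquad C\ne0 .
\]
For $n=1$ these sequences fill a nonempty open set, so they include generic ones.
\end{theorem}

\begin{proof}
We begin on the circle. Call $f$ \emph{perfect} if it has two critical points. Let $\nu^\pm$ be the probability measures proportional to $e^{\pm2\lam f}d\theta$. For perfect $f$ we have $\phi(\min)=1$, $\phi(\max)=\nu^+$ and $\Pi(\alpha)_{\max}=\int\alpha$.

We shall choose a base sequence and let $\vec f$ vary in a small $C^2$ neighborhood of it. The letter $c$ denotes positive exponents that can be taken independent of $\vec f$ in this neighborhood. We shall also choose an interval $J$ and two strictly concave functions $u,\tilde u$ on $J$, which for the base sequence are maximal at the same interior point. We restrict $\vec f$ to the open set where the maximum point of $u$ lies to the right of that of $\tilde u$. Put
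\[
\sigma=2\big(\max_Ju+\max_J\tilde u-\max_J(u+\tilde u)\big)>0 .
\]
Shrinking the neighborhood makes $\sigma$ smaller than every $c$ below.

Let $X,Y\in J$ be independent, with densities proportional to $e^{2\lam u}$ and $e^{2\lam\tilde u}$. On $\{x\le y\}$, the function $u(x)+\tilde u(y)$ has a single maximum. It lies on the diagonal, is nondegenerate along it, and has nonzero normal derivative. Laplace's method gives $\mathbb P(X\le Y)\sim C\lam^{-1/2}e^{-\sigma\lam}$ with $C>0$. It therefore suffices to prove
\begin{equation}\label{eq:example}
m_k(\lam;\vec q)=\pm\mathbb P(X>Y)+O(e^{-c\lam}),\qquad\kappa(\vec q)\ge\sigma .
\end{equation}
Indeed, Theorem \ref{thm:main} then identifies the limit with $\#\M(\vec q)$ and forces $\kappa(\vec q)=\sigma$.

\emph{Step 1: $k\ge3$.} For the base sequence take $f_j=\operatorname{Re}(\bar z_je^{i\theta})$, where $z_j-z_{j-1}=e^{i\theta_j}$ for $2\le j\le k$ and
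\[
2\pi/3>\theta_2=\theta_3>\theta_4>\dots>\theta_k>\pi/3 .
\]
Choose $z_0$ so far to the left that $|\arg(z_j-z_0)|<\pi/6$ for all $j\ge1$. Each $f_{ij}$ is perfect, with maximum $|z_j-z_i|$ at $\arg(z_j-z_i)$. The only collinear triple is $z_1,z_2,z_3$. Let $q_{01}$ be a minimum, and let all other ends be maxima. Take $u=f_{12}$ and $\tilde u=f_{23}$ near $\theta_2$.

For perfect $f$, the function $H\alpha$ is determined by $dH\alpha=\alpha-(\int\alpha)\nu^+$ and $\int(H\alpha)\nu^-=0$. Hence
\[
H\alpha(x)=\mathbb E\int_{Y^-}^x\alpha ,
\]
where $Y^\pm$ are independent with laws $\nu^\pm$, and the integral is over the arc avoiding $Y^+$. The product of two one-forms on the circle vanishes. So the only tree that contributes is the one with internal edges $02,03,\dots,0(k-1)$, and
\[
m_k(\lam;\vec q)=\pm\,\mathbb E\prod_{j=2}^{k-1}\omega_j .
\]
Here the variables $X_j\sim\nu^+_{(j-1)j}$ and $Y_j^\pm\sim\nu^\pm_{0j}$ are independent, and $\omega_j\in\{0,\pm1\}$ is the multiplicity of $X_j$ in the arc from $Y_j^-$ to $X_{j+1}$ avoiding $Y_j^+$. Outside an event of probability $O(e^{-c\lam})$, all these variables are close to the corresponding critical points of the base sequence. Then $\omega_j=-\mathbf 1_{X_j>X_{j+1}}$, and $X_j>X_{j+1}$ for $j\ge3$. This proves the first half of \eqref{eq:example}.

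For the second half, cut a broken tree at its break. The dimensions of the two pieces add up to $-1$, so one of them is negative. If that piece is a single edge, it runs from a maximum to a minimum and has excess at least $c$.

Otherwise the piece has $l\ge2$ inputs. Call an end \emph{pinned} if it is an input maximum or an output minimum. The dimension is $l-1$ minus the number of pinned ends, so at most one of the $l+1$ ends is not pinned. Two pinned ends must then share a vertex, since a trivalent tree with at least four ends has two disjoint pairs of ends sharing vertices. Read the output with its label reversed. The two ends have labels $ii'$ and $i'i''$, with $i,i',i''$ in cyclic order. They contribute at least
\[
2\big(\max f_{ii'}+\max f_{i'i''}-\max f_{ii''}\big)
\]
to the excess. For $(i,i',i'')=(1,2,3)$ this is $\sigma$. For every other triple it is at least $c$, by the strict triangle inequality for the points $z_j$.

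\emph{Step 2: $k=2$.} For the base sequence take $f_{02}=-\cos2\theta$ and $f_{12}=5\cos\theta$. Then $f_{01}$ and $f_{12}$ are perfect. Let $q_{01}$ be the minimum, $q_{12}$ the maximum, and $p=q_{02}$ the maximum near $\pi/2$. Let $r$ and $r'$ be the minima of $f_{02}$ near $0$ and $\pi$. Take $u=f_{12}$ and $\tilde u=-f_{02}$ near $0$. The coefficient is $\pm\Pi_{02}(\alpha)_p$, where $\alpha=\nu^+_{12}$.

Let $\nu=Z^{-1}\chi e^{-2\lam f_{02}}d\theta$ be a probability measure, with $\chi$ a cutoff equal to $1$ near $r$. Define $\nu'$ in the same way at $r'$. Let $S$ be the function with $dS=\nu-\nu'$ and $S(p)=1$. By Lemma \ref{lem:basis}, $P\alpha$ is $O(e^{-c\lam})$ away from the maxima of $f_{02}$. Hence
\[
\Pi(\alpha)_p+O(e^{-c\lam})=\int S\,P\alpha=\int S\alpha+\int(H\alpha)(\nu-\nu').
\]
Since $H=\delta G$, we have $\int(H\alpha)\nu=Z^{-1}\int\langle G\alpha,d\chi\rangle e^{-2\lam f_{02}}d\theta$. This is $O(e^{-c\lam})$ because $G\alpha$ is tempered, and the same holds for $\nu'$. Finally $\int S\alpha=\mathbb P(X>Y)+O(e^{-c\lam})$.

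A tree with vertex $x$ whose outgoing edge is broken at $r$ has excess at least
\[
2(\max f_{12}-f_{12}(x))+2(f_{02}(x)-f_{02}(r))\ge\sigma .
\]
No other break occurs in a generalized gradient tree of the base sequence. So by continuity every other break has excess at least $c$.

\emph{Step 3: $n\ge2$.} On $S^1\times T^{n-1}$ use the functions $f_j(\theta)+j\,g(y)$, where $g=-\sum\cos y_i$. Place all ends at $y=0$, the minimum of $g$. Pullback from the circle commutes with $d$, $\delta$ and $\Phi$, hence with $P$, $H$ and $\phi$. So the coefficient is unchanged.

By the Cauchy--Schwarz inequality, $b$ is at least the sum of the corresponding functions on the two factors. A tree broken at a point with $y=0$ projects to a broken tree on the circle, so it has excess at least $\sigma$. If the break has $y\neq0$, the path from it to the output has excess at least $2(g(y)-g(0))\ge4$. Thus \eqref{eq:example} still holds.
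\end{proof}

For the base sequences themselves, $\kappa(\vec q)=0$ and the formula in \eqref{eq:example} gives the limit $\pm\frac12$, which is not a count. The next result shows that there may be no limit at all.

\subsection{Divergence in the presence of broken trees}

\begin{theorem}\label{thm:diverge}
On the flat torus $T^3$ there are smooth functions $f_0,f_1,f_2$ with Morse--Smale differences, and critical points $\vec q$, such that
\[
\limsup_{\lam\to\infty}|m_2(\lam;\vec q)|=\infty .
\]
\end{theorem}

\begin{proof}
The idea is to let $V^+_{q_{01}}$ wind infinitely often around the boundary of $V^-_{q_{02}}$.

\emph{Step 1: a family of examples.} Use coordinates $(x,v)$ with $v=(y,z)$, each of period $2\pi$. Fix a small $\eta>0$. Let $\mathcal X$ be the set of smooth maps $\gamma:S^1\to\mathbb R^2$ that vanish on $[-1,1]$ and have $\|\gamma\|_{C^3}\le\eta$. It is complete in the $C^\infty$ topology. Put
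\[
\Psi_\gamma(x,v)=\big(x-\gamma'(x)\cdot(\sin y,\sin z),\ v+\gamma(x)\big),
\]
and define
\[
f_{01}=F_\gamma=5(-\cos x+\cos y+\cos z)\circ\Psi_\gamma^{-1},\qquad f_{02}=\cos x-\cos2y-\cos z .
\]
For $\gamma=0$, all three differences are sums of Morse functions of one variable, and hence are Morse--Smale. Moreover $f_{01}$ and $f_{12}$ have eight critical points each, and $f_{12}$ has a unique local minimum $q_{12}$. These properties persist for small $\eta$ \cite{Pa}. In particular $\phi(q_{12})=1$.

Take $q_{01}=a=(0,0,0)$ and $q_{02}=p=(0,\pi/2,0)$, both of index two. Then
\[
V_p^-=\{x\ne\pi,\ 0<y<\pi,\ z=0\},
\]
and $\{\cdot\preceq p\}$ is its closure. The map $\Psi_\gamma$ sends the axis $v=0$ to the graph $C_\gamma$ of $\gamma$, and sends normal planes to normal planes. So $\nabla F_\gamma$ is tangent to $C_\gamma$. It follows that $\{a\}^\uparrow=C_\gamma$, and that $V_a^+$ is $C_\gamma$ minus its point over $x=\pi$.

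The Morse differential of $F_\gamma$ vanishes, since its number of critical points is the total Betti number. Hence $\operatorname{im}P=\ker L$. A Thom form of $C_\gamma$ supported in a thin tube has image $a$ under $\Phi$, and hence under $\Pi$ by \eqref{eq:Pi}. So $\phi(a)$ is the $L$-harmonic representative $U_\gamma$ of the class dual to the axis.

The form $U_\gamma$ is defined for all $\lam>0$ and is continuous in $(\lam,\gamma)$. As $f_{02}$ is fixed, the function
\[
I(\lam,\gamma)=\Pi_{02}(U_\gamma)_p
\]
is continuous on $[\lam_0,\infty)\times\mathcal X$ for some $\lam_0$. For each $\gamma$ it equals $\pm m_2(\lam;\vec q)$ when $\lam$ is large. The sets
\[
\mathcal X_K=\{\gamma:|I(\lam,\gamma)|\le K\text{ for all }\lam\ge\lam_0\}
\]
are closed. By Baire's theorem it suffices to show that each has empty interior.

\emph{Step 2: inserting windings.} Suppose that $\mathcal X_K$ has nonempty interior. This interior contains some $\gamma_*$ with $\|\gamma_*\|_{C^3}<\eta$ that vanishes for $|x|\le1+4\epsilon$, for a small $\epsilon>0$. Let $\vartheta$ vanish on $[-1,1]$ and equal $1$ for $|x|\ge1+\epsilon$. Fix an integer $\ell>2K$. Let $R(x)$ be a smooth loop of rotations that makes $\ell$ turns, at positive speed, on $(1+3\epsilon,1+4\epsilon)$ and is the identity elsewhere. For small $v_0\in\mathbb R^2$, both
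\[
\gamma_0=\gamma_*+\vartheta v_0\qquad\text{and}\qquad\gamma_1=\gamma_*+\vartheta Rv_0
\]
belong to $\mathcal X_K$. By Sard's theorem we may choose $v_0$ so that, in $|x|\ge1+\epsilon$, both curves avoid the origin and cross the ray $\{y>0,z=0\}$ transversally. We may also require that no crossing lies over $x=\pi$ or over $1+\epsilon\le|x|\le1+3\epsilon$. The signed numbers of crossings differ by $\ell$.

Let $\chi(x)$ equal $1$ for $|x|\le1+\epsilon$ and $0$ for $|x|\ge1+2\epsilon$. The family $(1-\chi)U_{\gamma_i}$ is concentrated on $C_{\gamma_i}\cap\{|x|\ge1+\epsilon\}$. Apply Lemmas \ref{lem:thom}(a) and \ref{lem:root} with a partition of unity. They show that $\Pi_{02}((1-\chi)U_{\gamma_i})_p$ converges to the signed number of crossings of $\gamma_i$.

It remains to compare the two forms $\chi U_{\gamma_i}$. The difference $W=U_{\gamma_1}-U_{\gamma_0}$ is exact. Using the operators of $F_{\gamma_1}$, we get
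\[
W=dG\delta W=-2\lam\,dG\big(\nabla(F_{\gamma_1}-F_{\gamma_0})\ins U_{\gamma_0}\big).
\]
The two functions agree on the slab $|x|\le1+3\epsilon$. Along the boundary of this slab $\nabla F_{\gamma_1}$ points outward, so no flow line enters it. By Lemma \ref{lem:prop}, $\chi W$ is negligible. Therefore $|I(\lam,\gamma_1)-I(\lam,\gamma_0)|\to\ell>2K$, a contradiction.
\end{proof}

\section{Conclusion}

The remainder in Fukaya's conjecture is a tunnelling effect towards broken trees. When no broken gradient tree exists, each coefficient converges to the Morse count with remainder $O(\lam^Ne^{-\kappa\lam})$, and no larger exponent is valid in general. Without that assumption the conjecture is false, even in the weak form that a limit exists.

We have not determined the least power $N$. Individual sequences may also converge faster than the general bound. For example, if all Morse differentials vanish, then \eqref{eq:isotopy} and \eqref{eq:n1} show that $m_2(\lam)$ is constant. Finally, our results do not decide convergence for special sequences with broken trees, such as $f_j=jf$.

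\end{document}
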